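# A Note on Periodic Orbit Dominance in a Large Disordered Sinai Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological pressure $P(\beta)$ of a planar random Lorentz gas is determined to leading order for every $\beta>1$, when the number $N$ of scatterers grows at fixed low density. Van Beijeren and Dorfman conjectured that it is given by $-\beta\lambda_N$, where $\lambda_N$ is the Lyapunov exponent of the least unstable periodic orbit. For non-overlapping scatterers we prove that $P(\beta)/\lambda_N\to-\beta$, with all correlations between collisions included. If the scatterers may overlap, the limit is $-(\beta-1)$ instead, however low the density. In both cases $\lambda_N$ is asymptotic to a constant times $\ln\ln N/\ln N$.

## I. Introduction

The thermodynamic formalism of Sinai, Ruelle and Bowen collects many chaotic properties of a system in one function, the topological pressure $P(\beta)$ [1]. At $\beta=1$ it describes typical trajectories. For $\beta>1$ it favors trajectories with little stretching. In a large system with frozen disorder these can be confined to a single rare arrangement of scatterers.

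Appert, van Beijeren, Ernst and Dorfman [2] established such localization for Lorentz lattice gases. For $\beta>1$ they bounded the pressure from above by zero, and from below by the contribution of the longest empty line segment. Van Beijeren and Dorfman [3] then treated the continuum Lorentz gas. They computed a mean field pressure from uncorrelated collisions, later extended to open systems [4]. They also argued that for large systems and $\beta>1$ this expression must be replaced by

$$
P_{po}(\beta)=-\beta\,\frac{v}{l_0}\ln\frac{2l_0}{a}\qquad(d=2). \tag{1}
$$

Here $a$ is the radius of a scatterer, $v$ is the speed, and $l_0\sim\ln N$ is the free path of the least unstable periodic orbit, which bounces between two scatterers. They obtained Eq. (1) as a lower bound and stated its sharpness as a conjecture.

The difficulty lies in the upper bound. A lower bound on the stretching gives only the coefficient $\beta-1$ in place of $\beta$. To do better one must show that the orbits which keep returning to a long empty corridor have negligible entropy. The rigorous formalism of Baladi and Demers [5], reviewed in [6], concerns a fixed table and a table-dependent range of $\beta$. Its constants depend on the shortest and longest free paths, which here tend to zero and infinity.

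This note proves the conjecture in the plane, to leading order in $N$, for the non-overlapping scatterers considered in [3]. It also shows that the conclusion is false when overlaps are allowed. Section II defines the model and states the result. Section III counts collision sequences in an arbitrary array of disjoint disks. Section IV applies this count to large random systems and constructs the trajectories that give the lower bounds. We end with a discussion of the scope of the result.

## II. The Dynamical Partition Function for the Random Lorentz Gas

We use units with $a=v=1$. The scatterers lie on a square torus of side $L$, which we unfold to a periodic array in the plane. We consider two distributions for their centers.

* **Non-overlapping scatterers:** a Poisson process of intensity $\zeta$, conditioned on all distances between centers exceeding 2. This is the grand canonical hard disk gas. We assume $4\pi\zeta<1$.
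* **Overlapping scatterers:** a Poisson process of any intensity $\zeta>0$.

Let $n$ be the mean density and $N=nL^2$. We let $L\to\infty$ at fixed $\zeta$. "With high probability" means with probability tending to one. Trajectories that graze a disk or hit a corner form a null set and are ignored.

An infinitesimal wave front has a width $\xi$ and an opening angle $\omega$, which obey [7]

$$
\xi\to\xi+\tau\omega\quad\text{(free path $\tau$)},\qquad
\omega\to\omega+\frac{2\xi}{\cos\phi}\quad\text{(collision at angle $\phi$)}. \tag{2}
$$

The stretching factor $\Lambda(x,t)$ is the value of $\xi$ at time $t$ for the initial phase point $x$, with $(\xi,\omega)=(1,0)$ at time zero. With $\mu$ the equilibrium measure,

$$
Z(\beta,t)=\int d\mu(x)\,\Lambda(x,t)^{1-\beta},\qquad P(\beta)=\lim_{t\to\infty}\frac1t\ln Z(\beta,t). \tag{3}
$$

The scatterers stay fixed as $t\to\infty$. We need not assume that the limit exists, since all our bounds hold for both the upper and the lower limit. One could also start the front along the unstable direction. This only increases $\Lambda$, and it changes the lower bound on $Z$ in Section IV B by a constant factor, so the result is the same.

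Call the straight path between two successive collisions a *link*. By Eq. (2), $\omega\ge2\xi$ just after a collision. Hence

$$
\Lambda(x,t)\ge\prod_i(1+2\sigma_i), \tag{4}
$$

where the $\sigma_i$ are the lengths of the links up to time $t$, including the last, unfinished one.

Let $\lambda_N$ be the infimum of the positive Lyapunov exponents of all periodic orbits.

**Theorem.** *For each of the two models there is a constant $\kappa=\kappa(\zeta)>0$ with the following property. Put $l_0=\kappa^{-1}\ln N$. For every fixed $\beta>1$, in probability,*

$$
\frac{\lambda_N\,l_0}{\ln l_0}\to1,\qquad
\frac{P(\beta)}{\lambda_N}\to
\begin{cases}-\beta&\text{for non-overlapping scatterers,}\\ -(\beta-1)&\text{for overlapping scatterers.}\end{cases} \tag{5}
$$

*In the first case $\kappa=2n[1+O(n)]$, and in the second $\kappa=2n$.*

## III. The Number of Collision Sequences

This section is deterministic. A segment is *free* if it meets the interior of no disk. Given $\epsilon>0$ and a large length $\ell$, put $Q=\ell^{4\epsilon}$ and call a segment *long* if its length exceeds $\ell^{1-\epsilon}$. We use two conditions.

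* **(H1)** No free segment is longer than $\ell$.
* **(H2)** For every ball of radius $3\ell$ there are at most $Q$ lines such that each long free segment in the ball lies within distance $Q$ of one of them.

**Proposition.** *Let $\beta>1$ and $0<\gamma<\beta$. If $\epsilon$ is small enough and $\ell\ge\ell_1(\beta,\gamma,\epsilon)$, then every periodic array of disjoint closed unit disks that satisfies (H1) and (H2) has*

$$
P(\beta)\le-\gamma\,\frac{\ln\ell}{\ell}. \tag{6}
$$

The proof shows that the number of collision sequences with stretching factor about $E$ is not much larger than $E$, and that each long flight reduces this number by a factor of almost $\ell$. Estimates of the first kind underlie Ruelle's entropy inequality and Chernov's growth lemmas [7]. Here they must be uniform in the array. Below, $C$ denotes absolute constants.

### A. Pairs of trajectories

A *beam* is the family of trajectories that start from a straight segment with a common velocity perpendicular to it.

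We follow directions as real numbers, not modulo $2\pi$. Let $u(\theta)=(\cos\theta,\sin\theta)$. A particle with direction $\theta$ hits a disk with center $O$ at the point $O+u(\alpha)$, where $\alpha=\theta+\pi+\phi$ and $|\phi|<\pi/2$. It leaves in the direction $\theta'=\alpha+\phi$.

For two trajectories, a tilde marks the second, $\Delta$ denotes a difference and a bar denotes an average. Put $\Omega=|\Delta\theta|$ and $A=|\Delta\alpha|$. For points $q,\tilde q$ on the two paths, let $X=|(\tilde q-q)\cdot u(\bar\theta+\pi/2)|$ be their transverse separation.

**Lemma 1.** *Consider two trajectories of a beam, as long as they hit the same disks. On the way to a common disk, $\Omega<\pi$ and*

$$
X\to X+(\tau+\tilde\tau)\sin(\Omega/2), \tag{7}
$$

*where $\tau,\tilde\tau$ are the distances traveled. At the disk $X$ does not change, $0<A<\pi$, and*

$$
X=2\sin(A/2)\cos\bar\phi,\qquad|\Delta\phi|=\Omega+A,\qquad\Omega\to\Omega'=\Omega+2A. \tag{8}
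$$

*Proof.* Let $Y=(\tilde q-q)\cdot u(\bar\theta+\pi/2)$. Free motion adds $(\tau+\tilde\tau)\sin(\Delta\theta/2)$ to $Y$. Suppose that $Y>0$ and $0\le\Delta\theta<\pi$. This holds initially, up to exchanging the two trajectories, and free motion preserves it.

At a common disk, $\tilde q-q=2\sin(\Delta\alpha/2)\,u(\bar\alpha+\pi/2)$. Therefore $Y=-2\sin(\Delta\alpha/2)\cos\bar\phi$ just before the collision, and $Y$ has the opposite value just after it. Since $\Delta\alpha=\Delta\theta+\Delta\phi$ lies in $(-\pi,2\pi)$, the condition $Y>0$ forces $-\pi<\Delta\alpha<0$. Also $\Delta\theta'=2\Delta\alpha-\Delta\theta$. This gives Eq. (8) and shows that $Y$ and $\Delta\theta$ change sign together.

Suppose both trajectories next hit the disk with center $O'$. For each of them, $u(\alpha)$ and $u(\theta')$ have positive components along $O'-O$. Since $|\theta'-\alpha|<\pi/2$ and $A<\pi$, all four angles lie in one open interval of length $\pi$. Thus $\Omega'<\pi$, and the argument repeats. ∎

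We note for later use that

$$
0<\Omega'\le2|\Delta\phi|<2\pi,\qquad|\tilde q-q|\le A\le\Omega'/2. \tag{9}
$$

In particular, the disks hit so far and the present direction determine the trajectory within the beam.

### B. Steps and bundles

A link of length at least $1/8$ will be called a *flight*. A *visit* is a maximal sequence of collisions joined by shorter links. A *step* is a visit together with the flight that follows it.

A visit involves at most two disks, which are hit alternately. Otherwise some collision point would lie within $9/8$ of three centers, and two of these would be at most $9\sqrt3/8<2$ apart.

Let $g$ be the factor by which $\xi$ grows during a step. Suppose the visit has $m$ collisions, with cosines $c_1,\dots,c_m$, and the flight has length $\tau$. Since $\xi$ never decreases, Eq. (2) gives

$$
g\ge1+2\tau\sum_i\frac1{c_i}\ge\frac54,\qquad\text{and}\qquad g\ge\tau m\Big(1+\frac{\sigma}{c_1}\Big)\ \text{ if }m\ge2. \tag{10}
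$$

Here $\sigma$ is the first link of the visit. For the second bound, note that $\xi$ has grown by at least $1+2\sigma/c_1$ before each of the last $m-1$ collisions.

The *class* of a flight is the power of two $T$ with $T/2<\tau\le T$. Fix a small absolute constant $\delta$. For flights of class $T$, divide the real line of directions into *cells* of length $\delta/(1+T)$. A *bundle* consists of all trajectories of the beam that hit a given sequence of disks and then make a flight with a given class and cell.

By Eq. (9), the flights of a bundle stay within $O(\delta)$ of one line, its axis. At most $C$ disks meet this strip per unit length.

A long bundle can still end on many disks, each protruding slightly further into it than the last. The next lemma controls this.

**Lemma 2.** *Consider the trajectories of a bundle whose flight ends with $c/2<\cos\phi\le c\le1$ and whose next link has length at most $S$. The number of disks on which these flights end is at most*

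$$
C\min\{c^{-2},\,1+S/c\}. \tag{11}
$$

*Proof.* For $T\le100$ only $C$ disks can be reached, so let $T>100$. Take one flight as the $x$-axis, starting at the origin. Give a flight of direction $\theta$ the height $H=T\theta$. The heights fill an interval of length at most $\delta$. By Eq. (9), on $T/4\le x\le2T$ the vertical gap between the lines of two flights is comparable to their difference in height, and has the same sign.

Choose one flight for each disk. Keeping a fixed fraction of them, we may assume that their end points $q_1,\dots,q_M$, on disks $D_1,\dots,D_M$, have abscissas with $x_{i+1}\ge x_i+3$. We may also assume $M\ge2$.

For $j>i$, flight $j$ misses $D_i$, whereas line $i$ passes within $1-c^2/8$ of its center. Hence $|H_i-H_j|\ge c^2/C$. This proves $M\le Cc^{-2}$, and shows that $c=O(\sqrt\delta)$.

The center of each $D_i$ with $i<M$ is at distance at least $1-O(\delta)$ from the axis. Discarding at most half of these disks, we may assume that all their centers lie above it. Then $D_i$ lies above all later flights, so

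$$
H_i-H_j\ge(j-i)\,c^2/C\qquad(j>i). \tag{12}
$$

Trajectory $i$ is deflected downward by an angle comparable to $c$. After a link of length $\sigma_i\le S$ it hits a disk $D_i'$ at a point $q_i'$. This point lies below line $i$ by an amount comparable to $c\sigma_i$.

Apart from at most $C(1+S)$ indices, we have $x_i+\sigma_i+3\le x_M$. Flight $M$ then passes $D_i'$ without hitting it, which leaves two cases.

*(a) $D_i'$ lies below flight $M$.* Then $H_i-H_M\le Cc\sigma_i\le CcS$. By Eq. (12), there are at most $CS/c$ such indices.

*(b) $D_i'$ lies above flight $M$.* Then $q_i'$ lies between lines $M$ and $i$, hence within $O(\delta)$ of the axis. Both $q_i$ and $q_i'$ are therefore within $O(\sqrt\delta)$ of the lowest points of their disks. As the disks are disjoint, $\sigma_i\ge2-O(\sqrt\delta)\ge1$. So this case occurs only if $S\ge1$.

In case (b), every flight $j$ with $x_j\ge x_i+\sigma_i+3$ passes below $D_i'$, so that $H_i-H_j\ge c\sigma_i/C$. Let $i_1$ be the first index of type (b), and let $i_{k+1}$ be the first one with abscissa at least $x_{i_k}+\sigma_{i_k}+3$. Adding the height differences, with $j=M$ for the last term, gives $\sum_k\sigma_{i_k}\le C/c$. From $i_k$ up to the next selected index there are at most $3\sigma_{i_k}$ indices of type (b). Their total number is thus at most $C/c\le CS/c$. ∎

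### C. A single step

The *label* of a group of consecutive steps records:

* the sequence of disks hit;
* the class $T'$ and the cell of the last flight, and whether that flight is long;
* the power of two $E$ with $E\le\prod g<2E$.

A bundle and a label together determine a new bundle.

**Lemma 3.** *For a given bundle and a given $E$, the next step has at most $CE\ln^3(2E)$ possible labels. Under (H1) and (H2), with $\ell$ large, the number of those with a long flight is at most*

$$
C\,\ell^{17\epsilon-1}E\ln^3(2E). \tag{13}
$$

*Proof.* Let $c$ be the power of two with $c/2<c_1\le c$. If $m\ge2$, let $S$ be the smallest of $c,2c,4c,\dots$ that is at least $\sigma$. By Eq. (10), each of $T'$, $c$ and $S$ has at most $C\ln(2E)$ possible values. We fix them.

Suppose $m\ge2$. Lemma 2 allows $C(1+S/c)$ first disks, and each has at most $C$ possible partners. Equation (10) gives $m\le CE/[T'(1+S/c)]$. So there are at most $CE/T'$ disk sequences. By Eq. (9), each of them leads to at most $CT'$ cells. This makes $CE$ labels.

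Suppose $m=1$. Equation (10) gives $T'/c\le2E$. By Lemma 2 there are at most $C\min\{c^{-2},T'/c\}$ disks. On each disk $\phi$ is confined to two intervals of length $O(c)$. By Eq. (9) the outgoing directions then occupy at most $C(1+cT')$ cells. The product is at most $CT'/c\le CE$.

Now let the flight be long. All the flights in question lie in one ball of radius $3\ell$. Each stays within $Q$ of one of the lines in (H2), so its direction is within $CQ/T'$ of that line. Each disk sequence therefore leads to at most $CQ^2$ cells. For $m\ge2$ this gives $CQ^2E/T'$ labels.

For $m=1$ we claim that at most $CQ^2/c$ disks can occur. If $c>1/2$, this follows from Lemma 2. If $c<Q^2/T$, where $T$ is the class of the bundle, it holds because only $C(1+T)$ disks meet the strip.

In the remaining case the deflection angle lies between $c$ and $\pi/3$. The incoming flight makes an angle at most $\delta/T$ with the axis. The outgoing flight makes an angle at most $CQ\ell^{\epsilon-1}$ with its line from (H2). Both angles are much smaller than $c$, because $c\ge Q^2/T$ and $T\le2\ell$. The line thus crosses the axis at an angle of at least $c/2$, and at most $CQ/c$ disks in the strip come within $Q$ of it. Summing over the $Q$ lines proves the claim.

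There are consequently at most $CQ^4/c\le CQ^4E/T'$ labels with $m=1$. Since $Q^4/T'\le\ell^{17\epsilon-1}$, Eq. (13) follows. ∎

### D. Runs of steps with bounded stretching

Applying Lemma 3 to every step would lose a constant factor each time, which is too much. We therefore count steps with small $g$ collectively. A *$K$-run* is a group of consecutive steps, each with $g\le K$.

**Lemma 4.** *Let $0<\eta<1$ and $K\ge K_0(\eta)$. For a given bundle and a given $E$, the $K$-runs that follow it have at most $K^9E^{1+2\eta}$ labels.*

*Proof.* By Eq. (10), all collisions in a run have $\cos\phi\ge c_0=1/(4K)$, all links are shorter than $K$, and the number $p$ of collisions is at most $18K\ln(2E)$. We fix $p$.

We first make a geometric observation. Suppose two straight paths, of lengths $\tau\le\tilde\tau$, end in collisions with $\cos\phi\ge c_0$. Suppose their extensions, compared at equal distances from their starting points, stay within $c_0^2/4$ of each other up to distance $\tau+1$. Then they end on the same disk.

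Indeed, at distance $\tau+c_0/2$ the first line is inside its disk by more than $c_0^2/4$. The corresponding point of the second line is then in that disk too, so $\tau\le\tilde\tau<\tau+c_0/2$. That point therefore also lies in the disk hit by the second path, and the two disks coincide.

Now take two trajectories of the bundle that both continue with a run of $p$ collisions and with the given $E$. Suppose that on the flight of the bundle

$$
R_0:=(1+T)\,\Omega\le K^{-6}E^{-1-\eta}. \tag{14}
$$

We show that they hit the same $p$ disks. By Eq. (9) and the observation above, they hit the same first disk.

Normalize $(\xi,\omega)$ along the first trajectory so that $\xi=1$ on arrival at this disk. Then $\omega\ge1/(1+T)$, and Eqs. (7) and (9) give $X\le R_0\xi$ and $\Omega\le R_0\omega$. Throughout the run $\xi\le2E$. Also $\omega\le16E$, because $\omega$ never decreases and the last flight has length at least $1/8$.

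Suppose inductively that the two trajectories arrive at a common disk with

$$
X\le R\xi,\qquad\Omega\le R\omega,\qquad R\le2K^{-6}/E. \tag{15}
$$

Since $\cos\bar\phi\ge c_0$, Eq. (8) gives $A\le\pi X/(2c_0)$. Hence $A$, $|\Delta\phi|$ and $\Omega'$ are all at most $CK^{-5}$. Inserting this in Eq. (8) again gives the sharper bound $A\le(1+CK^{-4})X/\cos\phi$. Therefore

$$
\Omega'\le(1+CK^{-4})\,R\,(\omega+2\xi/\cos\phi).
$$

On the next link the two paths stay within $CK^{-4}<c_0^2/4$. If the run continues, they thus reach a common disk again. Let $X_+$ and $A_+$ be the values there. We have $|\tilde\tau-\tau|\le A+A_+\le\pi X_+/c_0$, so Eq. (7) gives

$$
X_+\le X+\tau\Omega'+CK^{-4}X_+.
$$

Comparison with Eq. (2) shows that the first two inequalities in Eq. (15) hold at the new disk, with $R$ multiplied by $1+K^{-3}$. For large $K$ we have $(1+K^{-3})^p\le(2E)^\eta$. By Eq. (14), the third inequality then persists through the whole run.

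Trajectories with different disk sequences must therefore violate Eq. (14). Their directions lie in a cell of length $\delta/(1+T)$, so there are at most $1+K^6E^{1+\eta}$ sequences for each $p$. There are at most $CK\ln(2E)$ values of $p$, and $CK$ choices for the class and cell of the last flight. The lemma follows for large $K_0$. ∎

### E. Summation

We now prove the Proposition. Choose $\eta<\min\{1,(\beta-1)/8\}$ and $\epsilon$ so small that

$$
\gamma\le1-17\epsilon+(1-\epsilon)(\beta-1-4\eta). \tag{16}
$$

This is possible because $\gamma<\beta$. Put $z=\gamma\ln\ell/\ell$. Constants $C'$ may depend on the array and on all parameters, but not on $t$ or on the beam.

Follow a trajectory of a beam up to time $t$. Let $G\le\Lambda$ be the product of the factors $g$ of its completed steps. Let $r$ be the number of these steps, other than the first, that have a long flight.

For large $\ell$, any link that is not long satisfies $z\sigma\le\eta\ln(1+2\sigma)$. Every other piece of path has $e^{z\sigma}\le\ell^\gamma$ by (H1). Equation (4) therefore gives

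$$
e^{zt}\Lambda^{1-\beta}\le\ell^{\gamma(r+3)}\Lambda^{1-\beta+\eta}\le C'\ell^{\gamma r}G^{1-\beta+\eta}. \tag{17}
$$

The extra 3 accounts for the initial piece, the first step and the unfinished step. Trajectories with no completed step contribute at most $C'$, and we set them aside.

Each use of Lemma 4 costs a power of $K$. To make the total cost small we choose $K$ separately for each trajectory. Let $K_i=K_0^{2^i}$ for $0\le i<J$, where $J=\lceil40/\eta\rceil$. Let $n_i$ be the number of completed steps with $g>K_i$. Since $\sum_{i:K_i<g}\ln K_i\le2\ln g$, we have

$$
\sum_in_i\ln K_i\le2\ln G.
$$

So for some $K=K_i$ we have $K^{n_i}\le G^{2/J}$.

With this $K$, divide the completed steps after the first into *blocks*. A block is either a single step with $g>K$ or a maximal $K$-run. The number $b$ of blocks is at most $2n_i+1$, so

$$
K^{10b}\le K^{10}G^\eta. \tag{18}
$$

For large $\ell$, every long flight belongs to a single-step block.

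The *code* of the trajectory consists of $K$, the label of its first step, and the labels of its blocks. Let $E_0,E_1,\dots,E_b$ be the corresponding powers of two, so that $G\ge\prod E_k$.

The initial points with a given code occupy a length at most $C/\prod E_k$ of the beam. To see this, map each of them to the direction of its last coded flight, of length $\tau$ and class $T$. By Eq. (9) this map is one-to-one. Its range lies in a cell of length $\delta/(1+T)$, and the modulus of its derivative is $\omega\ge G/(\tau+\frac12)$.

Combining this with Eqs. (17) and (18), and integrating over the initial segment, we find

$$
e^{zt}\int_{\rm beam}\Lambda^{1-\beta}\le C'+C'\sum_{\rm codes}E_0^{-\beta+2\eta}\;\ell^{\gamma r}\prod_{k=1}^bK^{-10}E_k^{-\beta+2\eta}. \tag{19}
$$

We sum over the blocks one at a time, beginning with the last. For any preceding bundle, Lemmas 3 and 4 bound the sum over one label by

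$$
\frac CK\Bigg[\sum_{E\ge1}E^{1-\beta+4\eta}+\ell^{\gamma+17\epsilon-1}\sum_{E\ge\ell^{1-\epsilon}}E^{1-\beta+4\eta}\Bigg], \tag{20}
$$

where $E$ runs over powers of two. The second term comes from long flights, for which $E\ge\ell^{1-\epsilon}$ by Eq. (10). By Eq. (16), the bracket is bounded by a constant that depends only on $\beta$. We fix $K_0$ so large that expression (20) is at most $1/2$. The sum over $b$ then converges.

For the first step, only finitely many disks, classes and cells are possible for each $m$, and $m\le8E_0$. So there are at most $C'E_0$ labels with a given $E_0$, and the sum over them converges as well. There are $J$ values of $K$.

The right side of Eq. (19) is thus bounded uniformly in $t$. The measure $\mu$ is an average over beams of bounded length. Hence $Z(\beta,t)\le C'e^{-zt}$, which proves the Proposition. ∎

## IV. Large Systems

### A. Free segments

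We first need the probability that a region contains no centers. For hard disks we use the recursion for one-point densities of Michelen and Perkins [8], and give the short argument needed here.

Let $\Xi(V)$ be the grand partition function for centers in $V$, and put

$$
\rho_V(x)=\zeta\,\Xi\big(V\setminus B(x,2)\big)/\Xi(V)\le\zeta .
$$

For a set $U$, let $U_x$ be the part of $U$ to the left of $x$. Classifying configurations by their leftmost center in $U$, and integrating the resulting logarithmic derivative, gives

$$
{\rm Prob}_V(U\text{ empty})=\frac{\Xi(V\setminus U)}{\Xi(V)}=\exp\Big[-\int_{U\cap V}\rho_{V\setminus U_x}(x)\,dx\Big]. \tag{21}
$$

The choice $U=B(x,2)$ shows that $\rho_V\ge\zeta_0:=\zeta e^{-4\pi\zeta}$. Therefore, for $U\subset V$,

$$
e^{-\zeta|U|}\le{\rm Prob}_V(U\text{ empty})\le e^{-\zeta_0|U|}. \tag{22}
$$

The same choice expresses $\rho_V(x)$ as $\zeta$ times the exponential of minus an integral of densities over $B(x,2)$. Induction on $k$ then gives $|\rho_V(x)-\rho_{V'}(x)|\le\zeta(4\pi\zeta)^k$ whenever $V$ and $V'$ agree in $B(x,2k)$.

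Now let $U=[0,s]\times[-1,1]$, and let $V$ contain the $s$-neighborhood of $U$. Since $4\pi\zeta<1$, the integrand in Eq. (21) differs from a fixed function of $x_2$ by an amount exponentially small in $x_1$. Define $\kappa$ as the integral of that function over $[-1,1]$. Then

$$
{\rm Prob}_V(U\text{ empty})=e^{-\kappa s+O(1)}, \tag{23}
$$

for any position and orientation of the rectangle. Both $\kappa/2$ and $n$ lie between $\zeta_0$ and $\zeta$, so $\kappa=2n[1+O(n)]$. For overlapping scatterers, Eqs. (22) and (23) hold with $\zeta_0=\zeta=n$ and $\kappa=2n$.

**Lemma 5.** *For fixed $0<\epsilon<1$ and $\ell=(1+\epsilon)l_0$, conditions (H1) and (H2) hold with high probability.*

*Proof.* A free segment of length $\ell$ is the axis of an empty $\ell\times2$ rectangle. Discretize positions with mesh $1/\ell$ and directions with mesh $1/\ell^2$. This gives at most $CL^2\ell^4$ rectangles, one of which is empty after being shrunk by $C/\ell$ on each side.

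The shrinking removes a bounded area. By Eq. (21), it changes the probability of being empty by a bounded factor. So (H1) fails with probability $O(L^2\ell^4e^{-\kappa\ell})=O(\ell^4N^{-\epsilon})$. Related visibility estimates for Poisson obstacles appear in [9].

For (H2) we use the overlap estimate familiar from the Kakeya problem [10]. Put $\ell'=\ell^{1-\epsilon}$ and $k=\lceil\ell^{2\epsilon}\rceil$. Surround each free segment of length $\ell'$ by a rectangle of width 1. Call two segments *close* if their rectangles meet and the sine of the angle between them is at most $k/\ell'$. Otherwise the rectangles overlap in an area at most $\ell'/k$.

If a ball of radius $3\ell$ contains $k$ such segments, no two of them close, their rectangles cover an area at least $k\ell'/2$. Move the end points by less than $1/4$ onto a fixed grid. The $3/4$-neighborhoods of the new segments contain the rectangles and are still empty. By Eq. (22), this happens somewhere on the torus with probability at most

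$$
CL^2(C\ell)^{4k}e^{-\zeta_0k\ell'/2}.
$$

This tends to zero, since $k\ell'\ge\ell^{1+\epsilon}$ while $\ln L=O(\ell)$.

With high probability, then, every ball has a maximal family of fewer than $k$ mutually non-close segments. Each long free segment in the ball has a piece close to a member of that family. The whole segment lies within $1+6\ell k/\ell'\le Q$ of the line through that member. ∎

### B. Two mirrors facing each other

The lower bounds for both models come from one construction. Put $s=(1-\epsilon)l_0$, and fix a small $w>0$ with $14w\zeta\le\epsilon\kappa/4$. Let

$$
M=0\ \text{ (non-overlapping)},\qquad M=\lfloor s^{1-\epsilon}\rfloor\ \text{ (overlapping)},\qquad h=\frac w{M+1}.
$$

Let $U$ be the union of $[0,s]\times[-1-7w,\,1+7w]$ and the two disks of radius 4 about $(-1,0)$ and $(s+1,0)$. We require exactly one center in each of the squares of side $h^2/100$ centered at

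$$
(-1,ih)\quad\text{and}\quad(s+1,ih),\qquad|i|\le M,
$$

and no other center in $U$. The result is an empty corridor closed by two mirrors, each made of $2M+1$ disks.

Divide the torus into boxes of side $4s$, and place a copy of $U$ in the middle of each. Given all centers outside a box, the probability of the required arrangement is

$$
(10^{-4}\zeta h^4)^{4M+2}\;{\rm Prob}(U\text{ empty})\ge e^{-\kappa s-14w\zeta s-o(s)}\ge N^{-1+\epsilon/2}.
$$

For hard disks the product form is exact, because the two inserted disks cannot overlap a disk centered outside $U$. We have also used Eqs. (21) and (23), and $M\ln s=o(s)$. The number of boxes is of order $N/s^2$. So with high probability the arrangement occurs in one of them.

The *facet* of a mirror disk is the arc facing the corridor on which the normal is within $h/4$ of the horizontal. On the left mirror, the facet of disk $i$ has $x\ge-h^2/20$. At heights within $h/3$ of $ih$, the other disks of that mirror have $x\le-h^2/5$. A path making an angle at most $4w/s$ with the horizontal therefore reaches or leaves any facet unobstructed. The same holds on the right. All facets lie at heights $|y|\le w$.

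Call a flat or diverging wave front *full* if

* its rays make angles at most $4w/s$ with the horizontal;
* they cross the corridor at heights $|y|\le6w$;
* they cover the interval $|y|\le2w$ on reaching its end.

A full front illuminates every facet of the mirror ahead. The directions reflected from one facet cover all angles up to $h/2-4w/s$ on either side of the horizontal. This exceeds $4w/s$, since $M=o(s)$.

Keep the rays whose reflected angles lie between $-4w/s$ and $4w/s$. They start at $|y|\le w$, and the two extreme rays move vertically by about $4w$ while crossing the corridor. They therefore form a full front again. Thus each full front produces $2M+1$ new ones.

A crossing takes a time between $s-1$ and $s+1$. By Eq. (2), a reflection and the subsequent crossing multiply $\xi$ by at most $4s$.

Start from flat fronts of width $6w$, centered on the axis in $s/3\le x\le s/2$ and tilted by at most $w/s$. These are full, and they fill a set of positive measure. After $k=\lceil t/(s-1)\rceil$ reflections, each of them contains $(2M+1)^k$ disjoint intervals that have been stretched into full fronts.

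On each of these intervals $\Lambda(x,t)\le(4s)^k$, and each has initial length at least $w(4s)^{-k}$. Hence $Z(\beta,t)$ is at least a positive constant times $(2M+1)^k(4s)^{-\beta k}$, and

$$
P(\beta)\ge\frac{\ln(2M+1)-\beta\ln4s}{s-1}. \tag{24}
$$

The two disks with $i=0$ also carry a periodic orbit along their line of centers. On the other hand, $\ln(1+2\sigma)/\sigma$ is decreasing, so Eq. (4) and (H1) give, for every trajectory,

$$
\Lambda(x,t)\ge(1+2\ell)^{(t-\ell)/\ell}. \tag{25}
$$

With high probability, therefore,

$$
\frac{\ln(1+2\ell)}{\ell}\le\lambda_N\le\frac{\ln4s}{s-1}.
$$

Since $\ell=(1+\epsilon)l_0$, $s=(1-\epsilon)l_0$, and $\epsilon$ is arbitrary, this proves the first limit in Eq. (5).

### C. The topological pressure for non-overlapping scatterers

Take any $0<\gamma<\beta$ and a sufficiently small $\epsilon$. The Proposition, Lemma 5 and Eq. (24) with $M=0$ give, with high probability,

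$$
-\beta\,\frac{\ln4s}{s-1}\le P(\beta)\le-\gamma\,\frac{\ln\ell}{\ell}.
$$

Divide by $\ln l_0/l_0$ and let $N\to\infty$. Then let $\epsilon\to0$ and $\gamma\to\beta$. This proves the Theorem for this model. In the original units,

$$
P(\beta)=-\beta\,\kappa v\,\frac{\ln\ln N}{\ln N}\,[1+o(1)],\qquad\kappa=2na\,[1+O(na^2)]. \tag{26}
$$

### D. The topological pressure for overlapping scatterers

Here $\ln(2M+1)\ge(1-\epsilon)\ln s$. Equations (24) and (25) give, with high probability,

$$
\frac{(1-\epsilon)\ln s-\beta\ln4s}{s-1}\le P(\beta)\le-(\beta-1)\,\frac{\ln(1+2\ell)}{\ell}.
$$

Letting $N\to\infty$ and then $\epsilon\to0$, we obtain

$$
P(\beta)=-(\beta-1)\,2nav\,\frac{\ln\ln N}{\ln N}\,[1+o(1)]. \tag{27}
$$

This completes the proof of the Theorem. ∎

## V. Discussion

Equation (26) confirms the periodic orbit expression of van Beijeren and Dorfman to leading order. The upper bound includes every trajectory, in particular those that graze many scatterers or rattle between nearly touching ones.

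The result also bounds escape rates. For any fixed $B$, Chebyshev's inequality gives

$$
\mu\{\Lambda(x,t)\le e^{B\lambda_Nt}\}\le Z(\beta,t)\,e^{(\beta-1)B\lambda_Nt}.
$$

Taking $\beta$ close to 1, we see that for non-overlapping scatterers this measure decays at a rate of at least $[1-o(1)]\lambda_N$. To leading order, no family of comparably weakly unstable trajectories survives longer than the neighborhood of the least unstable orbit.

Equation (27) shows that this conclusion depends on the hard core. Overlapping disks can form a scalloped mirror with almost $l_0$ facets, each of which sends part of an incoming front back along the corridor. The probability cost of such a mirror is negligible compared with that of emptying the corridor. Its entropy nevertheless compensates, to leading order, for the escape from the periodic orbit. The two models share the low density mean field pressure of [3], yet at the same $\kappa$ their pressures for large $N$ differ by the factor $\beta/(\beta-1)$.

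The Theorem has three limitations. It gives the leading term only, and does not assert that Eq. (1) is exact at finite $N$. It keeps $\beta>1$ fixed, so it does not locate the crossover to mean field behavior as $\beta\to1$. Finally, Lemma 2 uses the ordering of rays in the plane, and the corresponding conjecture in three dimensions is not settled here.
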